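\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\psl}{(-\Delta)^s_p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Global H\"older regularity by translations]
{Global H\"older regularity for the fractional $p$-Laplacian:\\ a short proof by translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35R11, 47G20}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Iannizzotto, Mosconi and Squassina on $C^\alpha$-regularity up to the boundary for the Dirichlet problem for the fractional $p$-Laplacian with bounded right-hand side. The solution is compared first with one explicit radial function and then with its own translates. No interior regularity theory is used, and the same argument covers every $p>1$.
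\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec1}

\noindent
This note concerns the global H\"older continuity of the weak solution of
\begin{equation}\label{dir}
\begin{cases}
\psl u=f & \text{in $\Omega$}\\
u=0 & \text{in $\Omega^c=\R^N\setminus\Omega$,}
\end{cases}
\end{equation}
where $0<s<1<p<\infty$, $\Omega\subset\R^N$ is a bounded open set, and $f\in L^\infty(\Omega)$. Write $J(t)=|t|^{p-2}t$, with $J(0)=0$, and
\[
\E(u,\varphi)=\int_{\R^N\times\R^N}\frac{J(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy.
\]
The space $W^{s,p}(\R^N)$ consists of all $u\in L^p(\R^N)$ with $\E(u,u)<\infty$, and $W^{s,p}_0(\Omega)$ of those which in addition vanish a.e.\ in $\Omega^c$. A function $u\in W^{s,p}_0(\Omega)$ is a \emph{weak solution} of \eqref{dir} if
\begin{equation}\label{weak}
\E(u,\varphi)=\int_\Omega f\varphi\,dx\quad\text{for all $\varphi\in W^{s,p}_0(\Omega)$.}
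\end{equation}
We give a new proof of the following result of Iannizzotto, Mosconi and Squassina \cite[Theorem 1.1]{IMS}.

\begin{theorem}\label{main}
There is $\alpha=\alpha(N,p,s)\in(0,s]$ with the following property. If $\Omega$ is a bounded domain with $C^{1,1}$ boundary and $f\in L^\infty(\Omega)$, then every weak solution $u$ of \eqref{dir} belongs to $C^\alpha(\overline\Omega)$, and
\[
\|u\|_{C^\alpha(\overline\Omega)}\le C_\Omega\|f\|_{L^\infty(\Omega)}^{\frac1{p-1}},\qquad C_\Omega=C(N,p,s,\Omega).
\]
\end{theorem}

\noindent
The earlier proofs known to us join a boundary estimate to an interior H\"older estimate. In \cite{IMS} the first comes from the half-space solution $(x_N)_+^s$, deformed by a diffeomorphism and then truncated. The second comes from a weak Harnack inequality and an oscillation iteration with tail terms, in which $p<2$ and $p\ge2$ are treated separately. Other routes to the interior estimate use methods of De Giorgi type \cite{DKP,C,APT,CDI} or viscosity solutions \cite{L,BT}, and nearly optimal interior exponents are reached by iterated finite differences in \cite{BLS,GL}. De Giorgi's method was carried up to the boundary, under a measure density condition, in \cite{KKP}. The later global results also rest on interior theory: see \cite{IM} for the exponent $\alpha=s$, \cite{IM2} for unbounded $f$, and \cite{BQ} for Lipschitz domains.

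\vskip2pt\noindent
Our point is that Theorem \ref{main} needs no local estimate at all. Normalizing $\|f\|_\infty\le1$, we proceed in two steps, each based on one test function.
\begin{itemize}
\item[$(a)$] Testing with $(u-v)_+$, where $v$ is a rescaled copy of $(|x|-1)_+^\alpha$, gives both the boundedness of $u$ and the decay $|u|\le C\dist(\cdot,\Omega^c)^\alpha$ (Theorem \ref{decay}).
\item[$(b)$] Testing with $(w-Mr^\alpha)_+$, where $w=u(\cdot+h)-u$ and $|h|\le r$, carries a global H\"older bound from the scale $2r$ to the scale $r$ with the same constant $M$ (Theorem \ref{transl}).
\end{itemize}
Step $(a)$ makes the test function in $(b)$ admissible as it stands, so there are no cut-off errors and no tails. Step $(b)$ rests on the identity
\[
w(y)+w(y+h)=u(y+2h)-u(y).
\]
If the right-hand side is at most $M(2r)^\alpha$, one of the two terms on the left is at most $2^{\alpha-1}Mr^\alpha$. Hence $w$ stays well below $Mr^\alpha$ on a fixed portion of every ball of radius $2r$, and the non-local interaction with this portion prevents $w$ from exceeding $Mr^\alpha$ anywhere.

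\vskip2pt\noindent
Several of the ideas have a history. The barrier in $(a)$, and the device of checking it at a single point for small $\alpha$, come from the work of Caffarelli and Silvestre \cite{CS} on uniformly elliptic non-local operators. Lemma \ref{odd} is an instance of the principal value estimates of \cite[Section 3]{KKL}. Comparison with translates is the classical Haar--Rad\'o argument in the calculus of variations, see \cite{MT}. Absorbing a right-hand side through the strict concavity of the modulus is the principle of the Ishii--Lions method \cite{IL,BCI}. That method was applied to $\psl$ by Biswas and Topp \cite{BT} and by Xiao \cite{X}, who also adds up increments in pairs. These two works are the closest to $(b)$; they are local, and for weak solutions they take continuity from the interior theory. Finally, the use of the interaction with a set of positive measure is familiar from \cite{S,IMS,C}. What appears to be new is the weak, global argument in $(b)$, which assumes no continuity. The only outside fact used in the proof, beyond basic real analysis, is that bounded $C^{1,1}$ domains have exterior balls of a uniform radius.

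\vskip2pt\noindent
The note is organized in three further sections:
\begin{itemize}
\item Section \ref{sec2} fixes the notation and records a few elementary facts;
\item Section \ref{sec3} contains step $(a)$;
\item Section \ref{sec4} contains step $(b)$ and the proof of Theorem \ref{main}.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Notations and basic properties}

We set $\delta(x)=\dist(x,\Omega^c)$, $D=\diam\Omega$, $t_+=\max\{t,0\}$, and $d\nu=|z|^{-N-ps}\,dz$. Balls $B_r(x)$ are open, and $B_r=B_r(0)$. A constant is \emph{universal} if it depends only on $N,p,s$, while $C_\Omega$ may also depend on $\Omega$.

For $\eps>0$, let $\E_\eps$ be defined as $\E$, with the integral restricted to $\{|x-y|>\eps\}$, and let
\[
L_\eps v(x)=2\int_{\{|z|>\eps\}}J(v(x)-v(x+z))\,d\nu.
\]
If $u,\varphi\in W^{s,p}(\R^N)$, the integral $\E(u,\varphi)$ converges absolutely by H\"older's inequality, so
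\begin{equation}\label{lim}
\lim_{\eps\to0^+}\E_\eps(u,\varphi)=\E(u,\varphi).
\end{equation}
Suppose instead that $\varphi\in L^1(\R^N)$ and $|v(x)-v(y)|\le C|x-y|^\alpha$ in $\R^N$, with $0<\alpha\le s$. Since $|z|^{\alpha(p-1)}$ is $\nu$-integrable over $\{|z|>\eps\}$, the integral $\E_\eps(v,\varphi)$ converges absolutely. Fubini's theorem and the oddness of $J$ then give
\begin{equation}\label{parts}
\E_\eps(v,\varphi)=\int_{\R^N}\varphi\,L_\eps v\,dx.
\end{equation}
We also note that $(v-k)_+\in W^{s,p}(\R^N)$ whenever $v\in W^{s,p}(\R^N)$ and $k\ge0$.

\subsection{Two elementary inequalities}

If $\varphi=(v_1-v_2-k)_+$ for a constant $k$, then
\begin{equation}\label{mono}
\big[J(v_1(x)-v_1(y))-J(v_2(x)-v_2(y))\big](\varphi(x)-\varphi(y))\ge0.
\end{equation}
Indeed, by symmetry we may suppose $\varphi(x)>\varphi(y)$. Then $v_1(x)-v_1(y)>v_2(x)-v_2(y)$, and $J$ is increasing.

\begin{lemma}\label{odd}
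There is a universal $C_0$ such that, for all $\eps\in(0,1]$,
\[
\int_{\{\eps<|z|<1\}}J(z_N+|z|^2)\,d\nu\le C_0.
\]
\end{lemma}

\begin{proof}
Let $g(z)=J(z_N+|z|^2)-J(z_N)\ge0$. As $J(z_N)$ is odd, it suffices to show that $\int_{B_1}g\,d\nu<\infty$. For $0<r\le1$, enclosing $B_r$ in a cube gives
\begin{align*}
\int_{B_r}g\,dz&\le(2r)^{N-1}\int_{-r}^r\big(J(t+r^2)-J(t)\big)\,dt\\
&=(2r)^{N-1}\Big(\int_r^{r+r^2}J(t)\,dt-\int_{-r}^{-r+r^2}J(t)\,dt\Big)\le(2r)^{N+p}.
\end{align*}
Hence $\int_{B_r\setminus B_{r/2}}g\,d\nu\le Cr^{p-ps}$, which is summable over $r=2^{-j}$, $j\ge0$.
\end{proof}

\section{Barriers}\label{sec3}

\noindent
The exponent $\alpha$ of Theorem \ref{main} is fixed by the next lemma, in which $\Omega$ plays no role.

\begin{lemma}[Radial barrier]\label{barrier}
There are universal $\alpha\in(0,s]$ and $c>0$ such that the function $b(x)=(|x|-1)_+^\alpha$ satisfies
\[
L_\eps b(x)\ge c\quad\text{whenever $\eps>0$ and $1+\eps\le|x|\le2$.}
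\]
\end{lemma}

\begin{proof}
Note that $|b(x)-b(y)|\le|x-y|^\alpha$. We first consider the point $2e_N$, where $b=1$, and $\eps\in(0,1]$. As $\alpha\to0^+$, the function $1-b$ tends pointwise to the indicator function of $\overline B_1$. By dominated convergence, with majorant $|z|^{s(p-1)}$,
\[
F(\alpha):=\int_{\{|z|\ge1\}}J(1-b(2e_N+z))\,d\nu\ \longrightarrow\ \nu(B_1(-2e_N))=:c>0.
\]
For $|z|<1$, the inequalities $t^\alpha\le1+\alpha(t-1)$ and $t\le1+t^2/4$, valid for $t\ge0$, give
\[
b(2e_N+z)-1\le\alpha(|2e_N+z|-2)\le\alpha(z_N+|z|^2).
\]
By Lemma \ref{odd} we get $L_\eps b(2e_N)\ge2F(\alpha)-2C_0\alpha^{p-1}$. So we can fix a universal $\alpha\in(0,s]$ such that $L_\eps b(2e_N)\ge c$ for all $\eps\in(0,1]$.

In the general case, after a rotation, $x=(1+d)e_N$ with $\eps\le d\le1$. From $x+dz=(1-d)e_N+d(2e_N+z)$ we obtain $|x+dz|-1\le d(|2e_N+z|-1)$. Thus
\[
b(x)-b(x+dz)\ge d^\alpha\big(1-b(2e_N+z)\big)\quad\text{for all $z\in\R^N$,}
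\]
and a change of variables yields $L_\eps b(x)\ge d^{\alpha(p-1)-ps}L_{\eps/d}\,b(2e_N)\ge c$.
\end{proof}

\begin{lemma}[Comparison]\label{comp}
Let $u$ be a weak solution of \eqref{dir} with $\|f\|_\infty\le1$. Suppose that $0<R<\dist(x_0,\Omega)$ and that $|u|\le m$ a.e.\ outside $B_{2R}(x_0)$. Then
\[
|u(x)|\le\Lambda\,b\Big(\frac{x-x_0}{R}\Big)\quad\text{a.e.\ in $\R^N$,}\qquad\text{where }\Lambda=m+\Big(\frac{2R^{ps}}{c}\Big)^{\frac1{p-1}}.
\]
\end{lemma}

\begin{proof}
We may take $x_0=0$. Set $v(x)=\Lambda b(x/R)$ and $\varphi=(u-v)_+$. Since $v\ge0$ everywhere and $v\ge m$ outside $B_{2R}$, the function $\varphi$ vanishes a.e.\ outside $\Omega\cap B_{2R}$. Since $v$ is smooth near $\overline\Omega$, it agrees on $\Omega$ with some non-negative $\tilde v\in C_c^\infty(\R^N)$. Therefore $\varphi=(u-\tilde v)_+\in W^{s,p}_0(\Omega)\subset L^1(\R^N)$.

For $0<\eps<\dist(0,\Omega)-R$ and $x\in\Omega\cap B_{2R}$, Lemma \ref{barrier} gives
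\[
L_\eps v(x)=\Lambda^{p-1}R^{-ps}(L_{\eps/R}\,b)(x/R)\ge2.
\]
By \eqref{parts} and \eqref{mono},
\[
2\int_\Omega\varphi\,dx\le\E_\eps(v,\varphi)\le\E_\eps(u,\varphi).
\]
By \eqref{lim} and \eqref{weak}, the last term tends to $\int_\Omega f\varphi\,dx\le\int_\Omega\varphi\,dx$ as $\eps\to0^+$. Hence $\varphi=0$, that is, $u\le v$ a.e. The same argument applies to $-u$.
\end{proof}

\noindent
A bounded $C^{1,1}$ domain satisfies the uniform exterior ball condition (see e.g.\ \cite{AKSZ}): there is $\rho>0$ such that
\begin{equation}\label{ball}
\text{every $\xi\in\partial\Omega$ lies on the boundary of a ball $B_\rho(x_\xi)\subset\Omega^c$.}
\end{equation}

\begin{theorem}\label{decay}
Let $\Omega$ satisfy \eqref{ball}, and let $u$ be a weak solution of \eqref{dir} with $\|f\|_\infty\le1$. Then $|u|\le C_\Omega\delta^\alpha$ a.e.\ in $\R^N$.
\end{theorem}

\begin{proof}
First choose $x_0$ with $\dist(x_0,\Omega)=3D$, and $R=2D$. Then $\Omega\subset\overline B_{2R}(x_0)$, so Lemma \ref{comp} applies with $m=0$. As $b\le1$ in $\overline B_2$, it gives
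\[
\|u\|_\infty\le m_0:=\big(2(2D)^{ps}/c\big)^{\frac1{p-1}}.
\]
Now let $\xi\in\partial\Omega$. We apply Lemma \ref{comp} with $x_0=x_\xi$, $m=m_0$ and a sequence of radii $R\nearrow\rho$, obtaining
\[
|u(x)|\le C_\Omega(|x-x_\xi|-\rho)_+^\alpha\le C_\Omega|x-\xi|^\alpha\quad\text{for a.e.\ $x$,}
\]
with $C_\Omega$ depending only on $N,p,s,D,\rho$. Taking the infimum over $\xi$ in a countable dense subset of $\partial\Omega$ proves the estimate in $\Omega$. In $\Omega^c$ both sides vanish.
\end{proof}

\section{H\"older regularity}\label{sec4}

\subsection{Comparison with translates}

We now show that decay at the boundary implies global H\"older continuity with the same exponent. No regularity of $\partial\Omega$ is needed here.

\begin{theorem}\label{transl}
Let $u$ be a weak solution of \eqref{dir} with $\|f\|_\infty\le1$, and suppose that $|u|\le A\delta^\beta$ a.e.\ for some $A>0$ and $\beta\in(0,s]$. Then $u$ has a representative satisfying
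\[
|u(x)-u(y)|\le M|x-y|^\beta\quad\text{for all $x,y\in\R^N$,}
\]
where $M$ depends only on $N,p,s,\beta,A,D$.
\end{theorem}

\begin{proof}
Set
\[
\theta=2^{\beta-1}<1,\qquad\gamma=\min_{|t|\le2}\big(J(t+1-\theta)-J(t)\big)>0,\qquad\kappa=\frac{\gamma|B_1|}{2^{N+ps+1}},
\]
and fix $M\ge2A$ such that $\kappa M^{p-1}D^{\beta(p-1)-ps}\ge3$. We shall prove that, for every $r>0$,
\begin{equation}\label{mod}
\omega(r):=\sup_{|h|\le r}\|u(\cdot+h)-u\|_{L^\infty(\R^N)}\le Mr^\beta.
\end{equation}
This suffices: by \eqref{mod}, the mollifications of $u$ satisfy the required inequality and converge uniformly to a representative of $u$.

For $r\ge D$, \eqref{mod} holds because $\|u\|_\infty\le AD^\beta$. By repeated halving, it is then enough to prove \eqref{mod} for $r<D$ under the assumption $\omega(2r)\le M(2r)^\beta$. With $k=Mr^\beta$, this assumption reads
\begin{equation}\label{ind}
\omega(2r)\le2\theta k.
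\end{equation}
Fix $|h|\le r$ and put
\[
u_h=u(\cdot+h),\qquad w=u_h-u,\qquad\varphi=(w-k)_+\in W^{s,p}(\R^N).
\]
We show that $\varphi=0$ a.e. Applied to $h$ and to $-h$, this gives $|w|\le k$ a.e., and hence \eqref{mod}.

\vskip2pt\noindent
\emph{Step 1: testing the equation.} If one of the points $x$, $x+h$ lies in $\Omega^c$, then $\delta$ vanishes at that point and is at most $r$ at the other. So $w(x)\le Ar^\beta\le k$ for a.e.\ such $x$. Consequently both $\varphi$ and $\varphi(\cdot-h)$ belong to $W^{s,p}_0(\Omega)$. Since $\E(u_h,\varphi)=\E(u,\varphi(\cdot-h))$, from \eqref{weak} and $\|f\|_\infty\le1$ we get $\E(u_h,\varphi)-\E(u,\varphi)\le2\int\varphi\,dx$, that is,
\begin{equation}\label{test}
\int_{\R^N\times\R^N}\frac{\big[J(u_h(x)-u_h(y))-J(u(x)-u(y))\big](\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy\le2\int_{\R^N}\varphi\,dx.
\end{equation}
The integrand on the left is non-negative by \eqref{mono}.

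\vskip2pt\noindent
\emph{Step 2: the set $G=\{w\le\theta k\}$ is large.} By \eqref{ind}, for a.e.\ $y$
\[
w(y)+w(y+h)=u(y+2h)-u(y)\le2\theta k,
\]
so $y\in G$ or $y+h\in G$. Thus, for every $x\in\R^N$,
\begin{equation}\label{dens}
|B_r|\le|G\cap B_r(x)|+|G\cap B_r(x+h)|\le2\,|G\cap B_{2r}(x)|.
\end{equation}

\vskip2pt\noindent
\emph{Step 3: interaction with $G$.} Consider the pairs $(x,y)$ with $\varphi(x)>0$ and $y\in G\cap B_{2r}(x)$. For these, $\varphi(y)=0$ and $w(x)-w(y)\ge(1-\theta)k$. Write $u(x)-u(y)=kt$. By \eqref{ind} and Fubini's theorem, $|t|\le2$ for a.e.\ such pair, and therefore
\[
J(u_h(x)-u_h(y))-J(u(x)-u(y))=J\big(kt+w(x)-w(y)\big)-J(kt)\ge\gamma k^{p-1}.
\]
Keeping only these pairs in \eqref{test} and using \eqref{dens}, we find
\[
2\int_{\R^N}\varphi\,dx\ge\frac{\gamma k^{p-1}}{(2r)^{N+ps}}\,\frac{|B_r|}{2}\int_{\R^N}\varphi\,dx
=\kappa M^{p-1}r^{\beta(p-1)-ps}\int_{\R^N}\varphi\,dx\ge3\int_{\R^N}\varphi\,dx,
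\]
where the last inequality uses $r<D$ and $\beta(p-1)<ps$. Since $0\le\varphi\in L^1(\R^N)$, we conclude that $\varphi=0$ a.e.
\end{proof}

\subsection{Global H\"older regularity}

It remains to combine the two steps.

\begin{proof}[Proof of Theorem \ref{main}]
If $f=0$, then $\E(u,u)=0$ and $u=0$. Otherwise, dividing $u$ by $\|f\|_\infty^{1/(p-1)}$, we may suppose that $\|f\|_\infty=1$. Let $\alpha$ be the universal exponent of Lemma \ref{barrier}. Theorem \ref{decay} gives $|u|\le C_\Omega\delta^\alpha\le C_\Omega D^\alpha$. Theorem \ref{transl}, with $\beta=\alpha$ and $A=C_\Omega$, then bounds the $C^\alpha$ seminorm of $u$ by a constant depending only on $N,p,s,\Omega$.
\end{proof}

\begin{remark}
The proof applies to every bounded open set satisfying \eqref{ball}, and the constant depends on $\Omega$ only through $D$ and $\rho$. It relies on the translation invariance of the operator, and it bypasses rather than reproves the auxiliary results of \cite{IMS}, such as the weak Harnack inequality.
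\end{remark}

\begin{remark}
Theorem \ref{transl} also shortens the way to the optimal exponent. By \cite[Theorem 4.4]{IMS}, which was not used above, weak solutions in a bounded $C^{1,1}$ domain with $\|f\|_\infty\le1$ satisfy $|u|\le C_\Omega\delta^s$. Taking $\beta=s$ we obtain $u\in C^s(\R^N)$. This is \cite[Theorem 2.7]{IM}, here obtained without the interior estimates of \cite{BLS,GL}.
\end{remark}

\end{document}
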